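\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational functions of commuting Ritt operators]{On rational functions of commuting Ritt and sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A60, 47D03; Secondary 47A13, 32A08, 65M12}
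\keywords{Ritt operator, sectorial operator, joint functional calculus, stable polynomial, Newton polytope, Spijker's lemma}

\begin{abstract}
We determine the rational functions on the polydisc which map commuting Ritt operators on an arbitrary Banach space to a Ritt operator. The conditions forced by scalars turn out to be sufficient, whatever singularities the function has on the boundary. More generally, a rational matrix function with uniformly bounded powers remains power bounded when commuting Ritt operators are substituted for the variables, with a bound which is optimal in the degree. The proof rests on a version of Spijker's lemma in several variables, where the volume of a Newton polytope replaces the degree. As applications, we obtain the stability of all $A$-stable splitting schemes for commuting holomorphic semigroups, and a maximum norm estimate for degenerate parabolic systems which is independent of their coefficients.
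\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to settle the permanence problem for the Ritt property in the class of rational functions of any number of variables.

Recall that a bounded operator $T$ on a complex Banach space $X$ is \emph{Ritt} if $\sigma(T)\subset\overline\D$ and $\sup_{|z|>1}\|(z-1)(z-T)^{-1}\|<\infty$. Such operators are the discrete counterparts of bounded holomorphic semigroups. Continuing the work of Dungey \cite{Du}, Gomilko and Tomilov proved in \cite{GT} that $\sum c_kT^k$ is Ritt whenever $T$ is Ritt, $c_k\ge0$ and $\sum c_k=1$. They presented this as a step towards a general problem: to find large classes of functions which preserve resolvent estimates and bounds for powers, with no assumption on the space.

For a single operator the mechanism behind such results is now well understood, see \cite{BGT1}, \cite{BGT2} and \cite{BoGT}. The norm of $f(T)$ is controlled by the variation of $f$ along the boundary of a Stolz domain. For rational $f$ this variation is bounded in terms of the degree, as in Spijker's lemma \cite{Sp}.

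For several commuting operators the degree alone does not control the variation. In half-plane coordinates, the function $\lambda_1/(\lambda_1+\lambda_2)$ is bounded on every product of two sectors of half-angle less than $\pi/2$. Nevertheless, it may produce an unbounded operator, which is the familiar failure of maximal regularity. For this reason one usually assumes a joint $H^\infty$-calculus, see e.g.\ \cite{ALM}. That assumption excludes the basic examples on $L^1$ and on spaces of continuous functions.

We show that the obstruction disappears for rational functions which are bounded on the \emph{whole} polydisc. Let us say that a matrix function $R$ on $\D^d$ is \emph{rational of degree at most} $n=(n_1,\dots,n_d)$ if $R=P/q$, where $q$ and the entries of $P$ are polynomials of degree at most $n_j$ in the $j$th variable, and $q$ has no zeros in $\D^d$. Zeros on the boundary are allowed. We write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. Our first main result is the following.

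\begin{thm}\label{main}
Let $T=(T_1,\dots,T_d)$ be commuting Ritt operators on a Banach space $X$. Let $R$ be an $m\times m$ rational function on $\D^d$ of degree at most $n$ such that
\begin{equation}\label{stab}
K:=\sup\{|R(z)^k|:\ z\in\D^d,\ k\ge0\}<\infty .
\end{equation}
Then the limit $R(T):=\lim_{\rho\to1-}R(\rho T)$ exists in the norm of $\mathcal L(X^m)$, and
\begin{equation}\label{mainest}
\sup_{k\ge0}\|R(T)^k\|\le CK\prod_{j=1}^d(1+n_j),
\end{equation}
where $C$ depends only on $m$ and $T$.
\end{thm}

The dependence on $n$ is optimal, even for $m=k=1$. Taking $T_j=1$, we see that the radial limit $R(\one)$ at $\one=(1,\dots,1)$ exists. This one matrix decides whether the Ritt property is preserved. Below, $\Cay(z)=(1-z)/(1+z)$ is the Cayley transform.

\begin{thm}\label{main2}
Let $R$ be as in Theorem \ref{main}. The following statements are equivalent.
\begin{itemize}
\item[(i)] $R(\one)$ has no eigenvalue of modulus one other than $1$.
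\item[(ii)] For every Banach space $X$ and all commuting Ritt operators $T_1,\dots,T_d$ on $X$, the operator $R(T)$ is Ritt.
\end{itemize}
Moreover, if $m=1$, $R$ has real coefficients, and all $\Cay(T_j)$ are sectorial of angle $\omega<\pi/2$, then $1-R(T)$ is sectorial of the same angle $\omega$.
\end{thm}

For $m=1$ condition \eqref{stab} means that $|R|\le1$, which is necessary already for $X=\C$. Thus \emph{a rational function $r$ on $\D^d$ preserves commuting Ritt operators if and only if $|r|\le1$ and $r(\one)\in\D\cup\{1\}$}. The angle is controlled exactly as it is for convex power series in \cite{GT}, although no positivity or summability of Taylor coefficients is available. For instance, the theorem applies to $(z_1+z_2-2z_1z_2)/(2-z_1-z_2)$, which has no continuous extension to the closed bidisc.

Behind both theorems is a function-theoretic estimate. Its simplest form reads as follows, where $\Newt(q)$ is the convex hull of the exponents occurring in $q$.

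\begin{thm}\label{spijker}
Let $r=p/q$, where $p,q$ are polynomials and $q$ has no zeros in the product $\C_+^d$ of right half-planes. If $|r|\le1$ on $\C_+^d$ and $|y_j|\le\theta<\pi/2$ for all $j$, then
\[
\int_{(0,\infty)^d}\big|(\partial_1\cdots\partial_d\,r)(t_1e^{iy_1},\dots,t_de^{iy_d})\big|\,dt\le C(d,\theta)\vol\Newt(q).
\]
\end{thm}

Let us indicate the closest earlier results. For $d=1$, the power boundedness of $A$-stable rational functions of sectorial operators is due to Crouzeix, Larsson, Piskarev and Thom\'ee \cite{CLPT} and to Palencia \cite{Pa1}, \cite{Pa2}. Norm estimates linear in the degree can be found in \cite{Vi}. For $d\ge2$, Gonz\'alez-Pinto, Hairer and Hern\'andez-Abreu \cite{GHH} studied particular splitting schemes for the discrete Laplacian in the maximum norm. They obtained logarithmic bounds, and uniform ones for $d\le2$. Bickel, Knese, Pascoe and Sola \cite{BKPS} proved that bounded rational functions on $\D^d$ have non-tangential limits at all points of the torus, and Remark \ref{cont} strengthens this. Our results complement the theorem of \cite{GT} rather than contain it. They do not cover functions which are stable only on a smaller product of sectors, where they fail in general, see Section \ref{sharp}.

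We finish with a few words on the method. The denominator of $r$ may be assumed to have non-negative coefficients. It then defines a family of probabilities on $\Z^d$ indexed by $x\in\R^d$. By the Schwarz lemma, one of the first derivatives of $r$ is small at $e^x$ whenever the corresponding covariance matrix is nearly degenerate. By the geometry of numbers, this happens outside a set of $x$ whose measure is controlled by the volume of the Newton polytope. Analyticity transfers the estimate to the mixed derivative. Powers are handled by collecting them into a single Hilbert space valued function whose Gram kernel is rational of bounded degree.

\section{Notation}

We let $\C_+=\{\re\lambda>0\}$, $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and $\overline\Sigma_0=[0,\infty)$. The maps $\Cay$ and $\exp$ act on vectors coordinatewise. A closed operator $A$ belongs to $\Sect(\omega)$ if $\sigma(A)\subset\overline\Sigma_\omega$ and $\nu(\nu-A)^{-1}$ is bounded outside $\Sigma_\theta\cup\{0\}$ for every $\theta>\omega$. Such operators are said to commute if their resolvents do.

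A polynomial $q$ in $d$ variables is \emph{stable} if it has no zeros in $\C_+^d$, and $q^*(\lambda):=\overline{q(\bar\lambda)}$. Rational functions of degree at most $n$ on $\C_+^d$ are defined as on $\D^d$, with a stable denominator. The two notions correspond to each other under $\Cay$.

We put $D_j=\lambda_j\partial_j$. For $J\subset\{1,\dots,d\}$ we write $\partial_J=\prod_{j\in J}\partial_j$, and $f_J$ is the function of $(\lambda_j)_{j\in J}$ obtained from $f$ by setting the other variables equal to $1$. Norms in Hilbert spaces are denoted by $|\cdot|$. Finally,
\[
W_\theta(x)=\{w\in\C^d:\ |\re w_j-x_j|\le\theta,\ |\im w_j|\le\theta\ \text{for all }j\},\qquad x\in\R^d .
\]

\section{Function theory}

\subsection{Stable polynomials}

If $Q$ is stable, then $\partial_jQ/Q$ is, as a function of $\lambda_j$, a sum of terms $(\lambda_j-\alpha)^{-1}$ with $\re\alpha\le0$. Hence
\begin{equation}\label{logder}
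\re(\partial_jQ/Q)\ge0\quad\text{on }\C_+^d .
\end{equation}
This standard fact (see e.g.\ \cite{COSW}) has the following consequence.

\begin{lemma}\label{pos}
If $q$ is stable, then $Q=qq^*$ is stable, has non-negative coefficients, and $\Newt(Q)=2\Newt(q)$.
\end{lemma}

\begin{proof}
Clearly $Q$ is stable, real, and positive on $(0,\infty)^d$. By \eqref{logder} and the open mapping theorem, $\partial_jQ$ either vanishes identically or has the same three properties. By induction all derivatives of $Q$ are non-negative on $(0,\infty)^d$, and hence at $0$. The last claim holds since Newton polytopes add under multiplication.
\end{proof}

For a non-zero polynomial $Q$ with non-negative coefficients define
\[
N_Q(x)=\log Q(e^x),\qquad
\kappa_Q(x)=\min\Big\{1,\ \inf_{v\in\Z^d\setminus\{0\}}\langle N_Q''(x)v,v\rangle\Big\},\qquad x\in\R^d .
\]
The next lemma is an inequality of Bernstein type, and it depends on having the full half-planes. The idea of bounding row sums of a correlation matrix by means of a zero-free region and the Schwarz lemma comes from \cite{AASV}.

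\begin{lemma}\label{bern}
Let $Q$ be a stable polynomial with non-negative coefficients, and let $P$ be a polynomial such that $r=P/Q$ satisfies $|r|\le1$ on $\C_+^d$. Then
\[
\sum_{j=1}^dv_j^2\,|D_jr(e^x)|\le2\langle N_Q''(x)v,v\rangle,\qquad x,v\in\R^d .
\]
\end{lemma}

\begin{proof}
After scaling the variables we may assume that $x=0$. Denote by $N_j$ and $N_{jk}$ the partial derivatives of $N_Q$ at $0$, and fix $j$. For $\zeta\in\D$ the polynomial $Q+\zeta P$ is stable. By \eqref{logder}, the function
\[
F(\lambda,\zeta)=\frac{\partial_j(Q+\zeta P)}{Q+\zeta P}=\frac{\partial_jQ}{Q}+\frac{\zeta\,\partial_jr}{1+\zeta r}
\]
has non-negative real part on $\C_+^d\times\D$. Apply Carath\'eodory's inequality $|h'(0)|\le2\re h(0)$ to $h(z)=F(\Cay(u_1z),\dots,\Cay(u_dz),u_0z)$, and maximize over unimodular $u_0,\dots,u_d$. This gives
\[
|\partial_\zeta F|+2\sum_{k=1}^d|\partial_kF|\le2\re F\qquad\text{at }(\one,0).
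\]
At this point $F=N_j$, $\partial_\zeta F=D_jr(\one)$ and $\partial_kF=N_{jk}-\delta_{jk}N_j$. Therefore
\[
\tfrac12|D_jr(\one)|+\sum_{k\ne j}|N_{jk}|\le N_j-|N_j-N_{jj}|\le N_{jj}.
\]
It remains to multiply by $v_j^2$, sum over $j$, and use $2|v_jv_k|\le v_j^2+v_k^2$.
\end{proof}

The following statement, proved in Appendix A, shows that $\kappa_Q$ is very small on most of $\R^d$. It does not require stability.

\begin{lemma}\label{lattice}
Let $Q\ne0$ be a polynomial with non-negative coefficients. Then for every $c>0$,
\[
\int_{\R^d}\kappa_Q(x)^c\,dx\le C(c,d)\vol\Newt(Q).
\]
\end{lemma}

We also need a standard form of the propagation of smallness. Its proof is given in Appendix B.

\begin{lemma}\label{small}
Let $0<\theta<\theta'$. There is $c=c(d,\theta,\theta')>0$ such that every function $g$ which is holomorphic and bounded by $1$ on $\{w\in\C^d:\max_j|\im w_j|<\theta'\}$ satisfies
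\[
\log|g(w)|\le c\int_{x+[0,1]^d}\log|g(y)|\,dy,\qquad x\in\R^d,\quad w\in W_\theta(x).
\]
\end{lemma}

\subsection{Variation of rational functions}

Let $0<\theta<\varphi\le\pi/2$, and let $f$ be a holomorphic function on $\Sigma_\varphi^d$ with values in a Hilbert space. Define
\begin{align*}
V_\theta(f)&=|f(\one)|+\sum_{J\ne\emptyset}\int_{(\partial\Sigma_\theta)^J}|\partial_Jf_J(\mu)|\,|d\mu|,\\
[f]_\theta&=\int_{\R^d}\ \min_{1\le j\le d}\ \sup_{w\in W_\theta(x)}|D_jf(e^w)|\,dx .
\end{align*}
The first quantity is a variation of Hardy--Krause type, and it will control operator norms. The second one involves only first derivatives. Let $\theta<\theta'<\varphi$ and $\max_j|y_j|\le\theta$. Applying Cauchy's estimates to whichever $D_jf$ gives the minimum, we obtain
\begin{equation}\label{mixed}
\int_{\R^d}|D_1\cdots D_df(e^{x+iy})|\,dx\le(\theta'-\theta)^{1-d}[f]_{\theta'},
\end{equation}
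and hence
\begin{equation}\label{Vbr}
V_\theta(f)\le|f(\one)|+C(d,\theta,\theta')\sum_{J\ne\emptyset}[f_J]_{\theta'} .
\end{equation}

The next theorem is the central estimate of the paper.

\begin{thm}\label{key}
Let $f$ be a holomorphic function on $\C_+^d$ with values in the closed unit ball of a Hilbert space. Suppose that
\[
\Gamma(\lambda,\lambda'):=\langle f(\lambda),f(\overline{\lambda'})\rangle
\]
is a rational function with a stable denominator $q$ in $2d$ variables. Let $\Delta\subset\R^d$ be the image of $\Newt(q)$ under $(a,a')\mapsto a+a'$. Then
\[
[f]_\theta\le C(d,\theta)\vol\Delta,\qquad0<\theta<\pi/2 .
\]
\end{thm}

\begin{proof}
Fix $\theta<\theta_1<\theta_2<\pi/2$. Since $|\Gamma|\le1$, there is $C_0=C_0(\theta_2)\ge2$ such that the functions
\[
g_j(w,w')=C_0^{-1}(D_j\Gamma)(e^w,e^{w'}),\qquad1\le j\le d,
\]
are bounded by $1$ when all imaginary parts are less than $\theta_2$ in modulus. Put $S_j(x)=\sup\{|g_j(w,w')|:w,w'\in W_{\theta_1}(x)\}$. If $D_j'$ denotes $\lambda_j'\partial/\partial\lambda_j'$, then $|D_jf(\lambda)|^2=(D_j'D_j\Gamma)(\lambda,\bar\lambda)$. So Cauchy's estimate yields
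\begin{equation}\label{S}
[f]_\theta\le C\int_{\R^d}\min_jS_j(x)^{1/2}\,dx .
\end{equation}

Write $\Gamma$ with the denominator $Q=qq^*$. For $h\in\R^d$ let
\[
Q_h(\lambda)=Q(\lambda_1,\dots,\lambda_d,e^{h_1}\lambda_1,\dots,e^{h_d}\lambda_d),\qquad\kappa_h=\kappa_{Q_h}.
\]
By Lemma \ref{pos}, $Q_h$ has non-negative coefficients and $\Newt(Q_h)=2\Delta$. Moreover, $N_{Q_h}(y)=N_Q(y,y+h)$. Apply Lemma \ref{bern} to $\Gamma$ at the point $(y,y+h)$ and the vector $(v,v)$, where $v\in\Z^d\setminus\{0\}$. Since $v_j^2\ge1$ for some $j$, we get $\min_j|g_j(y,y+h)|\le\langle N_{Q_h}''(y)v,v\rangle$. As all $|g_j|$ are at most $1$, it follows that
\[
\prod_{j=1}^d|g_j(y,y+h)|\le\kappa_h(y),\qquad y,h\in\R^d .
\]

Now apply Lemma \ref{small} in $2d$ variables to each $g_j$, and add the inequalities. With $I_x=x+[0,1]^d$ we obtain
\[
d\,\min_j\log S_j(x)\le\sum_{j=1}^d\log S_j(x)\le c\int_{I_x}\int_{I_x}\log\kappa_{y'-y}(y)\,dy\,dy' .
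\]
By Jensen's inequality,
\[
\min_jS_j(x)^{1/2}\le\int_{I_x}\int_{I_x}\kappa_{y'-y}(y)^{c/(2d)}\,dy\,dy' .
\]
Integrating over $x$ and using \eqref{S} and Lemma \ref{lattice}, we conclude that
\[
[f]_\theta\le C\int_{[-1,1]^d}\int_{\R^d}\kappa_h(y)^{c/(2d)}\,dy\,dh\le C\vol\Delta .\qedhere
\]
\end{proof}

If $f=P/q$ is a rational matrix function with $|f|\le1$, then $\Gamma$ has the denominator $q(\lambda)q^*(\lambda')$, so that $\Delta=2\Newt(q)$. In view of \eqref{mixed}, this proves Theorem \ref{spijker}. The same argument applies to each $f_J$. Thus every bounded rational matrix function $f$ of degree at most $n$ satisfies
\begin{equation}\label{rat}
[f_J]_\theta\le C(d,\theta)\sup_{\C_+^d}|f|\ \prod_{j\in J}n_j,\qquad J\ne\emptyset .
\end{equation}

\subsection{Variation of powers}

Applied to the $k$th power of a rational function, \eqref{rat} gives a bound of order $k^d$. The vector-valued form of Theorem \ref{key} removes this growth altogether.

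\begin{thm}\label{powers}
Let $F$ be an $m\times m$ rational function on $\C_+^d$ of degree at most $n$, and let $|F(\lambda)^k|\le K$ for all $\lambda\in\C_+^d$ and $k\ge0$. Then for $0<\theta<\pi/2$,
\[
\sup_{k\ge0}V_\theta(F^k)\le C(d,\theta)\,K\sqrt m\,\prod_{j=1}^d(1+m^2n_j).
\]
\end{thm}

\begin{proof}
Write $F=P/q$, fix $k$, and put $s=1-\frac1{2k+2}$, so that $s^{2k}\ge1/4$. The function
\[
f=K^{-1}\sqrt{1-s}\,\big(s^{l/2}F^l\big)_{l\ge0}
\]
takes values in the unit ball of the space of square summable sequences of matrices. Let $\tilde P$ be obtained from $P$ by conjugating the coefficients of its entries, and let $\tilde F=\tilde P/q^*$. The kernel $\Gamma$ of $f$ is a sum of entries of $K^{-2}(1-s)\big(1-sF(\lambda)\otimes\tilde F(\lambda')\big)^{-1}$. Hence it has the denominator
\[
\det\big(q(\lambda)q^*(\lambda')-sP(\lambda)\otimes\tilde P(\lambda')\big).
\]
This polynomial is stable, since the spectral radii of $F(\lambda)$ and $\tilde F(\lambda')$ are at most $1$. Its degree in each of $\lambda_j,\lambda_j'$ is at most $m^2n_j$. Applying Theorem \ref{key} to all $f_J$ and using \eqref{Vbr}, we get
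\begin{equation}\label{Vf}
V_\theta(f)\le C(d,\theta)\prod_{j=1}^d(1+m^2n_j).
\end{equation}

It remains to compare a single power with $f$. Fix $\lambda\in\C_+^d$ and $J\subset\{1,\dots,d\}$, and let $\chi$ be the characteristic polynomial of $F(\lambda)$. The functions $\chi(F(\cdot))^{d+1}F(\cdot)^l$ vanish at $\lambda$ together with their derivatives of order at most $d$. So, if $u_l$ is a fixed entry of $\partial_J(F^l)(\lambda)$, the sequence $(u_l)$ satisfies a linear recurrence of order $m'=(d+1)m$. Thus the Hankel matrix $H=(u_{i+l})_{i,l=0}^k$ has rank at most $m'$. The modulus of the sum along its antidiagonal does not exceed its trace norm, and therefore
\[
(k+1)^2|u_k|^2\le m'|H|^2\le m'(k+1)\sum_{l=0}^{2k}|u_l|^2 .
\]
It follows that $|u_k|^2\le8m'(1-s)\sum_{l\ge0}s^l|u_l|^2$. Summation over the entries gives $|\partial_J(F^k)(\lambda)|\le\sqrt{8m'}\,K\,|\partial_Jf(\lambda)|$, and \eqref{Vf} completes the proof.
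\end{proof}

\section{Functional calculus}\label{calc}

Here we pass from variations to operator norms. We use a variant, in several variables, of the logarithmic reproducing formulas from \cite{BGT2} and \cite{BoGT}.

Let $A=(A_1,\dots,A_d)$ be commuting operators in $\Sect(\omega)$, and let $\omega<\theta<\varphi\le\pi/2$. Put
\begin{equation}\label{M}
M=\max_j\ \sup\{\|\nu(\nu-A_j)^{-1}\|:\ \nu\notin\Sigma_\theta,\ \nu\ne0\}.
\end{equation}
For $\mu\in\partial\Sigma_\theta\setminus\{0\}$ let $\gamma_\mu$ be the half of the circle $|\nu|=|\mu|$ which goes from $\mu$ to $-\mu$ and does not meet $\Sigma_\theta$. Define
\[
\ell_\mu(\lambda)=\frac1{2\pi i}\int_{\gamma_\mu}\big((\nu-\lambda)^{-1}-(\nu-1)^{-1}\big)\,d\nu .
\]
Then $\ell_\mu(1)=0$ and $2\pi i\,\ell_\mu'(\lambda)=2\mu/(\mu^2-\lambda^2)$. Also, $\ell_\mu(\lambda)=O(\min\{|\mu|,|\mu|^{-1}\})$ locally uniformly in $\lambda\in\Sigma_\theta$.

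If $f\in H^\infty(\Sigma_\varphi)$, then $\mu f'(\mu)$ is bounded on $\Sigma_\theta$. Cauchy's formula gives $f'(\lambda)=\int_{\partial\Sigma_\theta}f'(\mu)\ell_\mu'(\lambda)\,d\mu$ for $\lambda\in\Sigma_\theta$, the boundary being positively oriented. We integrate this identity from $1$ to $\lambda$ and apply the result in each variable. Thus for $f\in H^\infty(\Sigma_\varphi^d)$,
\begin{equation}\label{repr}
f(\lambda)=f(\one)+\sum_{J\ne\emptyset}\int_{(\partial\Sigma_\theta)^J}\partial_Jf_J(\mu)\prod_{j\in J}\ell_{\mu_j}(\lambda_j)\,d\mu,\qquad\lambda\in\Sigma_\theta^d .
\end{equation}

If in addition $V_\theta(f)<\infty$, we \emph{define} $f(A)$ by substituting $A_j$ for $\lambda_j$ in \eqref{repr}. Matrix functions are treated entrywise. Since $\|\ell_\mu(A_j)\|\le\frac12(M+1/\sin\theta)$, the integrals converge absolutely, and
\begin{equation}\label{norm}
\|f(A)\|\le C(d,m,\theta,M)\,V_\theta(f).
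\end{equation}
If all $A_j$ are bounded and invertible, then by Fubini's theorem this definition agrees with the Riesz--Dunford calculus. The general case is a limit of that one.

\begin{prop}\label{approx}
Let $A_j^\epsilon=(A_j+\epsilon)(1+\epsilon A_j)^{-1}$, $0<\epsilon<1$. If $f\in H^\infty(\Sigma_\varphi^d)$ and $V_\theta(f)<\infty$, then $\|f(A^\epsilon)-f(A)\|\to0$ as $\epsilon\to0$. Consequently, $f(A)$ does not depend on $\theta$, and $(fg)(A)=f(A)g(A)$ whenever all three operators are defined.
\end{prop}

\begin{proof}
The map $\lambda\mapsto(\lambda+\epsilon)/(1+\epsilon\lambda)$ sends each sector $\Sigma_\beta$, $\beta\le\pi/2$, into itself. So $A_j^\epsilon$ is bounded and invertible, with spectrum in $\overline\Sigma_\omega$. Moreover, if $\nu\notin\Sigma_\theta\cup\{0\}$, then the same holds for $\nu'=(\nu-\epsilon)/(1-\epsilon\nu)$, and
\[
\nu(\nu-A_j^\epsilon)^{-1}=-\frac{\epsilon\nu}{1-\epsilon\nu}+\frac{(1-\epsilon^2)\nu}{(1-\epsilon\nu)(\nu-\epsilon)}\,\nu'(\nu'-A_j)^{-1}.
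\]
The right-hand side has norm at most $(1+M)/\sin^2\theta$, and it converges in norm to $\nu(\nu-A_j)^{-1}$. The first claim follows by dominated convergence. The other claims are inherited from the Riesz--Dunford calculus.
\end{proof}

\begin{remark}\label{cont}
For $\beta<\theta$ the functions $\ell_\mu$ are continuous and uniformly bounded on $\overline\Sigma_\beta$. By \eqref{rat} and \eqref{repr}, a bounded rational function on $\C_+^d$ therefore extends continuously to $\overline\Sigma_\beta^{\,d}$ for every $\beta<\pi/2$. Hence a bounded rational function on $\D^d$ has a limit at each point of the torus when the variables tend to it non-tangentially and at unrelated rates. In \cite{BKPS} this was proved for comparable rates.
\end{remark}

\section{Rational functions of Ritt operators}

Combining Theorem \ref{powers}, \eqref{norm} and Proposition \ref{approx}, we obtain the sectorial form of our first result. The operators in it may be unbounded.

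\begin{thm}\label{sect}
Let $A_1,\dots,A_d\in\Sect(\omega)$ commute, let $\omega<\theta<\pi/2$, and let $M$ be given by \eqref{M}. If $F$ is as in Theorem \ref{powers}, then
\[
\sup_{k\ge0}\|F(A)^k\|\le C(d,m,\theta,M)\,K\prod_{j=1}^d(1+n_j).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The Cayley transform of a Ritt operator is bounded and belongs to $\Sect(\omega)$ for some $\omega<\pi/2$, see \cite[Section 4]{GT}. Put $A_j=\Cay(T_j)$ and $F=R\circ\Cay$. If $\epsilon=\Cay(\rho)$, then $\Cay(\rho T_j)=A_j^\epsilon$, so that $R(\rho T)=F(A^\epsilon)$. By Proposition \ref{approx} the limit $R(T)$ exists and equals $F(A)$. Now apply Theorem \ref{sect}.
\end{proof}

The Ritt estimate needs a further argument, because the functions involved in it are not uniformly bounded on $\C_+^d$. We first show that they are so on smaller sectors.

\begin{lemma}\label{tang}
Let $F$ be as in Theorem \ref{powers}, and put
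\[
f_\zeta=(1-\zeta)(1-\zeta F)^{-1},\qquad\zeta\in\D .
\]
For every $\varphi<\pi/2$ there is $\delta\in(0,1/2)$ such that the functions $f_\zeta$ with $|1-\zeta|<\delta$ are uniformly bounded on $\Sigma_\varphi^d$.
\end{lemma}

\begin{proof}
Put $\zeta=\Cay(\mu)$ and write $f_\zeta(\lambda)=U(\lambda,\mu)/h(\lambda,\mu)$. Here $U$ is a matrix polynomial, and $h=(1+\mu)^m\det(q-\zeta P)$ is a stable polynomial in $d+1$ variables. By the Neumann series,
\begin{equation}\label{kreiss}
|f_\zeta(\lambda)|\le K\frac{|1-\zeta|}{1-|\zeta|}\le K\frac{|\mu|\,|1+\mu|}{\re\mu}.
\end{equation}
Suppose that $|U/h|\to\infty$ along points $(\lambda^{(l)},\mu_l)\in\Sigma_\varphi^d\times\C_+$ with $\mu_l\to0$. Define
\[
h_l(\lambda,\mu)=c_l\,h\big(|\lambda^{(l)}_1|\lambda_1,\dots,|\lambda^{(l)}_d|\lambda_d,|\mu_l|\mu\big),
\]
where $c_l>0$ makes the largest coefficient of $h_l$ unimodular. Define $U_l$ in the same way, with the same $c_l$. By \eqref{kreiss}, $|U_l|\le C|h_l|$ on a fixed neighbourhood of $(\one,1)$, so the coefficients of $U_l$ are bounded.

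Passing to a subsequence, we may assume that $h_l\to h_\infty\ne0$, that $\lambda_j^{(l)}/|\lambda_j^{(l)}|\to\lambda^\circ_j\in\C_+$, and that $\mu_l/|\mu_l|\to\mu^\circ$. Then necessarily $h_\infty(\lambda^\circ,\mu^\circ)=0$. The polynomials $h_l(\cdot,\mu_l/|\mu_l|)$ are stable, so Hurwitz's theorem gives $h_\infty(\cdot,\mu^\circ)\equiv0$.

On the other hand, write $h=\sum_ap_a(\mu)\lambda^a$. The coefficient of $\lambda^a$ in $h_l$ is a constant multiple of $p_a(|\mu_l|\mu)$. Since $\mu_l\to0$, its limit is a constant multiple of a power of $\mu$. At least one of these limits is non-zero, and it cannot vanish at the unimodular number $\mu^\circ$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
To see that (ii) implies (i), take $X=\C$ and $T_j=1$. Conversely, assume (i). Let $A$, $F$ and $\omega$ be as in the proof of Theorem \ref{main}, and put $S=F(A)=R(T)$. The operator $S$ is power bounded. We extend $F$ as in Remark \ref{cont}, so that $F(0)=R(\one)$.

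We first locate the peripheral spectrum. Let $\xi\in\sigma(S)$ and $|\xi|=1$. The entries of $S$ lie in the bicommutant of $\{A_1,\dots,A_d\}$, which is a commutative inverse-closed Banach algebra. Some character $\chi$ of this algebra annihilates $\det(\xi-S)$. Put $\lambda_j=\chi(A_j)\in\overline\Sigma_\omega$. Applying $\chi$ to the formula defining $S$, we get $\det(\xi-F(\lambda))=0$.

The function $t\mapsto F(t\lambda)=\lim_{\epsilon\to0+}F(t\lambda+\epsilon\one)$ is holomorphic on $\Sigma_{\pi/2-\omega}$. For $\rho>1$ the function $\det(\rho\xi-F(t\lambda))$ has no zeros there. By Hurwitz's theorem, $\det(\xi-F(t\lambda))=0$ for all $t>0$. Letting $t\to0$ we find that $\xi$ is an eigenvalue of $R(\one)$. Thus $\xi=1$.

It now suffices to bound $(1-\zeta)(1-\zeta S)^{-1}=f_\zeta(A)$ for $\zeta\in\D$ close to $1$. Fix $\omega<\theta<\theta'<\varphi<\pi/2$, and let $\delta$ be given by Lemma \ref{tang}. For $|1-\zeta|<\delta$ put $s=1-|1-\zeta|$ and
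\[
B=(1-\zeta F)^{-1}(1-sF)=1+\frac{\zeta-s}{1-\zeta}\,Ff_\zeta .
\]
Then $B$ is bounded on $\Sigma_\varphi^d$ uniformly in $\zeta$, and
\[
D_jf_\zeta=\frac{\zeta(1-\zeta)}{s(1-s)}\,B\,(D_jf_s)\,B .
\]
So $|D_jf_\zeta|\le C|D_jf_s|$ on $\Sigma_\varphi^d$, and hence $[(f_\zeta)_J]_{\theta'}\le C[(f_s)_J]_{\theta'}$ for all $J\neq\emptyset$. But $f_s$ is rational of degree at most $mn$, and $|f_s|\le K$ on the whole of $\C_+^d$. By \eqref{rat}, \eqref{Vbr} and \eqref{norm}, the operators $f_\zeta(A)$ are uniformly bounded. Thus $S$ is Ritt.

Finally, let $m=1$ and let $R$ have real coefficients. Then $G=1-F$ has non-negative real part and is real on $(0,\infty)^d$. A holomorphic function of one variable on $\C_+$ with these properties does not increase $|\arg\lambda|$, see \cite[Theorem 3.1]{GT}. Given $\lambda=e^{x+iy}\in\C_+^d$ with $\beta=\max_j|y_j|>0$, apply this to $t\mapsto G\big((e^{x_j}t^{y_j/\beta})_j\big)$ at $t=e^{i\beta}$. We infer that $G(\Sigma_\varphi^d)\subset\overline\Sigma_\varphi$.

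Given $\omega'>\omega$, choose $\theta,\theta',\varphi$ as above with $\varphi<\omega'$. For $z\notin\overline\Sigma_{\omega'}$ we have $|z-G|\ge c(|z|+|G|)$ on $\Sigma_\varphi^d$. Hence the functions $g_z=z/(z-G)$ satisfy
\[
|g_z|\le C\quad\text{and}\quad|D_jg_z|\le C|D_jg_{-|z|}|\qquad\text{on }\Sigma_\varphi^d .
\]
The function $g_{-|z|}$ is rational of degree at most $n$ and bounded by $1$ on $\C_+^d$. As before, the operators $g_z(A)$ are uniformly bounded. By Proposition \ref{approx}, $z^{-1}g_z(A)$ is the inverse of $z-(1-S)$. Therefore $1-S\in\Sect(\omega)$.
\end{proof}

\section{Splitting schemes and parabolic systems}

\begin{example}
Let $-A_1,\dots,-A_d$ be commuting generators of bounded holomorphic semigroups, and consider the equation $u'+(A_1+\dots+A_d)u=0$. A linear splitting scheme with step $\tau$, possibly with several steps or stages, has the form
\[
U_{k+1}=F(\tau A_1,\dots,\tau A_d)U_k
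\]
with a rational matrix function $F$. The hypothesis of Theorem \ref{powers} is the $A$-stability of the scheme, that is, its uniform stability on the scalar test equations with $\lambda\in\C_+^d$. The constant $M$ does not change when $A_j$ is replaced by $\tau A_j$. So, by Theorem \ref{sect}, every such scheme is stable in every Banach space, uniformly in $\tau$. For second differences in the coordinate directions of a uniform periodic grid, this gives stability in the maximum norm, in any dimension and uniformly in the mesh size.
\end{example}

Since the bound in Theorem \ref{powers} is uniform in $F$, it passes to continuous time.

\begin{cor}\label{semi}
Let $G$ be an $m\times m$ rational function on $\C_+^d$ of degree at most $n$, and let $|e^{-tG(\lambda)}|\le K$ for all $t\ge0$ and $\lambda\in\C_+^d$. If $A$ is as in Theorem \ref{sect}, then
\[
\sup_{t\ge0}\|(e^{-tG})(A)\|\le C(d,m,\theta,M)\,K\prod_{j=1}^d(1+n_j).
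\]
\end{cor}

\begin{proof}
The function $F_k=(1+tG/k)^{-1}$ is rational of degree at most $mn$. Its powers are averages of the matrices $e^{-sG}$, $s\ge0$, so they are bounded by $K$. Since $F_k^k\to e^{-tG}$ locally uniformly, Fatou's lemma gives $V_\theta(e^{-tG})\le\liminf_kV_\theta(F_k^k)$. Now use Theorem \ref{powers} and \eqref{norm}.
\end{proof}

\begin{cor}\label{pde}
Let $H_1,\dots,H_d$ be positive semidefinite $m\times m$ matrices, and let $H_0+H_0^*\ge0$. The solution operators of the system
\[
\partial_tu=\sum_{j=1}^dH_j\,\partial_{x_j}^2u-H_0u,\qquad x\in\R^d,
\]
are convolutions with matrix measures of total variation at most $C(d,m)$. In particular, $\|u(t)\|_{L^p}\le C(d,m)\|u(0)\|_{L^p}$ for all $t\ge0$ and $1\le p\le\infty$.
\end{cor}

\begin{proof}
The matrix $G(\lambda)=H_0+\sum_j\lambda_jH_j$ is accretive for $\lambda\in\C_+^d$, so $|e^{-tG}|\le\sqrt m$. Apply Corollary \ref{semi} to $A_j=-\partial_{x_j}^2\in\Sect(0)$ on $L^1(\R^d)$. By \eqref{repr}, $(e^{-tG})(A)$ is the Fourier multiplier with symbol $e^{-tG(\xi_1^2,\dots,\xi_d^2)}$. Bounded multipliers on $L^1$ are convolutions with measures.
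\end{proof}

The matrices $H_j$ may be degenerate, they need not commute, and the constant does not depend on them. In contrast, a symmetric system of the first order is well posed in $L^p$, $p\ne2$, only if its principal coefficients commute \cite{Br}.

\section{A remark on sharpness}\label{sharp}

One example shows the limits of Theorem \ref{main}. It is built on a conditional basis, in the tradition of \cite{BC}. Let $X$ consist of the functions $u$ on $\Z_+^d$ of the form $u(i)=\sum_{l\le i}c_l$, with the norm $\|u\|=\sum_l|c_l|<\infty$. This is a unital Banach algebra under pointwise multiplication. The norm of a function of one coordinate is $|u(0)|+\sum_i|u(i+1)-u(i)|$, and the norm is multiplicative on products of functions of different coordinates.

Let $A_j$ and $T_j$ be the multiplications by $2^{-i_j}$ and $\Cay(2^{-i_j})$, respectively. For $|z|>1$,
\[
\|(z-T_j)^{-1}\|\le\frac1{|z|}+\int_0^1\frac{dt}{|z-t|^2}\le\frac C{|z-1|},
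\]
so the $T_j$ are commuting Ritt operators. Whenever $f(A)$ is defined, it maps the constant $1$ to the function $i\mapsto f(2^{-i_1},\dots,2^{-i_d})$.

\begin{prop}
For these operators the following statements hold.
\begin{itemize}
\item[(i)] For every $n$ there is a rational function $r$ of degree at most $n$ such that $|r|\le1$ on $\C_+^d$ and $\|r(A)\|\ge\prod_j(1+n_j)$.
\item[(ii)] If $d=2$, $0<\beta\le1$ and $f_\beta(\lambda)=\lambda_1^\beta/(\lambda_1^\beta+\lambda_2^\beta)$, then $\|f_\beta(A^\epsilon)\|\to\infty$ as $\epsilon\to0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $a$ be a negative integer power of $2$, and put
\[
b_k(\lambda)=\prod_{l=1}^k\frac{\lambda-a^{2l-1}}{\lambda+a^{2l-1}} .
\]
Then $b_k(a^{2l})\to(-1)^l$ as $a\to0$, for $0\le l\le k$. So $r(\lambda)=\prod_jb_{n_j}(\lambda_j)$ satisfies (i) if $a$ is small.

Next, $f_\beta(2^{-i_1},2^{-i_2})=\phi(i_1-i_2)$, where $\phi$ is bounded and non-constant on $\Z$. Some second difference of $\phi$ is non-zero. Hence the corresponding coefficients $c_l$ are constant and non-zero along an infinite diagonal, and $\sum_l|c_l|=\infty$. The coefficients of $f_\beta(A^\epsilon)1$ converge to $c_l$, so (ii) follows from Fatou's lemma.
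\end{proof}

By (i), the estimate \eqref{mainest} is optimal in the degree. The function $f_1$ is rational and bounded on $\Sigma_\varphi^2$ for every $\varphi<\pi/2$, while $f_{1/2}$ is algebraic and bounded by $1$ on $\C_+^2$. Thus, by (ii), the half-planes cannot be replaced with smaller sectors, and rational functions cannot be replaced with algebraic ones.

\section{Appendix A}

Here we prove Lemma \ref{lattice}. It may be compared with the classical identity $\int\det N_Q''=\vol\Newt(Q)$, and the argument is in the spirit of the cap coverings of \cite{BL}.

Write $Q=\sum_aQ_a\lambda^a$, $N=N_Q$, $\kappa=\kappa_Q$ and $\Delta=\Newt(Q)$. For $x\in\R^d$ let $\mathbf a$ be the random vector which equals $a$ with probability $Q_ae^{a\cdot x-N(x)}$. Its mean is $\bar a=N'(x)$, and the variance of $v\cdot\mathbf a$ is $\langle N''(x)v,v\rangle$. If $\vol\Delta=0$, then $\Delta$ lies in a hyperplane with an integer normal, and $\kappa\equiv0$. So let $\vol\Delta>0$.

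The Legendre transform $N^*(b)=\sup_y(b\cdot y-N(y))$ is convex and lower semicontinuous. It is bounded on $\Delta$ and infinite outside $\Delta$. Put
\[
I(x,b)=N(x)+N^*(b)-b\cdot x\ge0,
\]
and note that $I(x,\bar a)=0$. Fix $L\ge1$ and define
\[
U_x=\{b:I(x,b)\le L\},\qquad U^b=\{y:I(y,b)\le L\},\qquad\Omega_L=\{\kappa>e^{-2L}\}.
\]
The set $U_x\subset\Delta$ is compact and convex, and it contains $\bar a+\epsilon(\Delta-\bar a)$ for small $\epsilon>0$. By John's theorem there are a point $b_0$ and an ellipsoid $E$ centred at $0$, both depending on $x$, such that
\[
b_0+E\subset U_x\subset b_0+dE .
\]
Let $E^\circ$ be the polar ellipsoid. The product $\vol E\cdot\vol E^\circ$ depends only on $d$.

We claim that
\begin{equation}\label{polar}
\vol E^\circ\le(16d)^d,\qquad x\in\Omega_L .
\end{equation}
Otherwise Minkowski's convex body theorem provides a non-zero $v\in\Z^d\cap(8d)^{-1}E^\circ$. Then $|(b-\bar a)\cdot v|\le1/4$ for $b\in U_x$. If $b\in\Delta\setminus U_x$, then $\bar a+L(b-\bar a)/I(x,b)\in U_x$ by convexity. In both cases,
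\[
4L\,|(b-\bar a)\cdot v|\le L+I(x,b),\qquad b\in\Delta .
\]
Since $N=N^{**}$, for $h=\pm4Lv$ we obtain
\[
N(x+h)-N(x)-\bar a\cdot h=\sup_{b\in\Delta}\big((b-\bar a)\cdot h-I(x,b)\big)\le L .
\]
Let $\mathbf a'$ be an independent copy of $\mathbf a$, and put $Y=v\cdot(\mathbf a-\mathbf a')$. Adding the last two inequalities gives $\E e^{4LY}\le e^{2L}$. The variable $Y$ is symmetric and \emph{integer valued}, and $k^2\le e^{4L(k-1)}$ for integers $k\ge1$. Therefore
\[
\langle N''(x)v,v\rangle=\tfrac12\E Y^2=\E\big(Y^21_{\{Y\ge1\}}\big)\le e^{-4L}\,\E e^{4LY}\le e^{-2L}.
\]
This contradicts $x\in\Omega_L$, and \eqref{polar} is proved.

Now let $x\in\Omega_L$, $b\in b_0+\frac12E$ and $y\in U^b$. Every $b'\in b+\frac12E$ belongs to $U_x$, and so
\[
(b'-b)\cdot(y-x)=I(x,b')+I(y,b)-I(y,b')-I(x,b)\le2L .
\]
Hence $U^b\subset x+4LE^\circ$. By \eqref{polar}, the point $b$ belongs to the set
\[
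B=\{b\in\Delta:\ \vol U^b\le(64dL)^d\},
\]
which does not depend on $x$. Using \eqref{polar} again, we see that $\vol(U_x\cap B)\ge2^{-d}\vol E\ge c_d>0$ for all $x\in\Omega_L$. By Fubini's theorem,
\[
c_d\vol\Omega_L\le\int_{\R^d}\vol(U_x\cap B)\,dx=\int_B\vol U^b\,db\le(64dL)^d\vol\Delta .
\]
Finally,
\[
\int_{\R^d}\kappa^c\,dx\le\sum_{L=1}^\infty e^{-2c(L-1)}\vol\Omega_L\le C(c,d)\vol\Delta .
\]

\section{Appendix B}

We prove Lemma \ref{small}. Let first $d=1$ and $x=0$. The function $u=\log|g|$ is subharmonic and non-positive. Let $B$ be the closed disc with centre $i\theta/2$ and radius $\theta/4$. The Poisson kernel of the strip $0<\im w<\theta'$ is bounded below on $B\times[0,1]$ by some $c_1>0$. Hence
\[
\max_Bu\le c_1\int_0^1u(y)\,dy .
\]
The harmonic measure of $\partial B$ in $\{|\im w|<\theta'\}\setminus B$ is bounded below on $W_\theta(0)\setminus B$ by some $c_2\in(0,1)$. By the two constants theorem, $u\le c_2\max_Bu$ on $W_\theta(0)$. This proves the lemma for $d=1$ with $c=c_1c_2$. Applying this case to each variable in turn, we obtain the general statement with $c=(c_1c_2)^d$.

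\end{document}
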